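\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{xtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\begin{document}

\title[Universality for zeta-functions of rational maps]
{Universality for the zeta-functions of hyperbolic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Voronin's universality theorem for the Ruelle zeta-function of every hyperbolic rational map which is not postcritically finite.
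No independence of the multipliers is assumed.
As an application, we show that such a zeta-function takes every non-zero value infinitely often in every strip just to the left of the Hausdorff dimension of the Julia set.
\end{abstract}

\maketitle

\section{Introduction and statements of results}\label{sec:1}
Let $f$ be a rational map of degree $d \geq 2$ with complex coefficients.
We assume throughout that $f$ is hyperbolic, that is, every critical orbit converges to an attracting cycle.
Denote by $\mathcal{P}$ the set of repelling cycles of $f$.
For $\gamma \in \mathcal{P}$, let $\lambda(\gamma)$ be its multiplier, and call $\ell(\gamma)=\log|\lambda(\gamma)|$ its length.
With $s=\sigma+it$, the Ruelle zeta-function of $f$ is
\begin{gather*}
\zeta_f(s)=\prod_{\gamma \in \mathcal{P}} \left(1-e^{-s\ell(\gamma)}\right)^{-1}.
\end{gather*}
The product converges for $\sigma>\delta$, where $\delta \in (0,2)$ is the Hausdorff dimension of the Julia set.
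It has a meromorphic continuation with a simple pole at $s=\delta$; see \cite{Ruelle, OW}.

The Linnik--Ibragimov conjecture predicts that a natural Dirichlet series of this kind is universal to the left of its abscissa of convergence; see \cite{Matsumoto}.
To our knowledge, this has not been proved for any rational map.
The obstacle is that the linear relations over $\mathbb{Q}$ among the lengths are not understood.
Recall that $f$ is postcritically finite if all of its critical orbits are finite.
Hyperbolic maps with this property form only countably many conjugacy classes.
We prove universality for all the others.

\begin{xtheorem}\label{thm:1}
Let $f$ be a hyperbolic rational map which is not postcritically finite.
Then there exists $\eta>0$ with the following property.
Let $K$ be a closed disc in the strip $\delta-\eta<\sigma<\delta$, and let $h$ be continuous and non-vanishing on $K$ and analytic in its interior.
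Then, for every $\epsilon>0$,
\begin{gather}\label{eq:univ}
\liminf_{T \to\infty} \frac{1}{T} \meas
\left\{ \tau \in [0,T] ~\middle|~ \sup_{s \in K} |\zeta_f(s+i\tau)-h(s)|<\epsilon \right\}>0.
\end{gather}
\end{xtheorem}

For real unicritical polynomials, discs can be replaced by general compact sets.
The next theorem applies, for instance, to $z^2+c$ for every $c<-2$ and every $c>1/4$.

\begin{xtheorem}\label{thm:2}
Let $f(z)=z^d+c$ with $c \in \mathbb{R}$.
Suppose that $f$ is hyperbolic and that the orbit of $0$ is infinite.
Then Theorem \ref{thm:1} holds for every compact subset $K$ of the strip whose complement is connected.
\end{xtheorem}

Some exceptions are unavoidable: for $f(z)=z^{\pm d}$, the function $\zeta_f$ is periodic in $t$, and so it is not universal.
Our method does not apply to the other postcritically finite maps.
More precise statements, with the strip given in terms of the prime orbit theorem, are found in Section \ref{sec:1.2}.

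\subsection{Earlier results}\label{sec:1.1}
The model for Theorem \ref{thm:1} is the following theorem on the Riemann zeta-function \cite{Voronin}.

\begin{theorem}[Voronin]
Let $K$ be the disc $|s-3/4| \leq r$ with $0<r<1/4$.
Every function which is continuous and non-vanishing on $K$ and analytic in its interior is a uniform limit on $K$ of shifts $\zeta(s+i\tau)$ with $\tau \in \mathbb{R}$.
\end{theorem}

Bagchi \cite{Bagchi} gave a probabilistic proof, which has since been adapted to many $L$-functions.
For Euler products over closed orbits, the first result is due to Drungilas, Garunk\v{s}tis and Ka\v{c}\.{e}nas \cite{DGK}.

\begin{theorem}[Drungilas--Garunk\v{s}tis--Ka\v{c}\.{e}nas]\label{thm:DGK}
If the prime geodesic theorem for the modular group holds with error term $O(x^\alpha)$, then the Selberg zeta-function of this group is universal in the strip $(1+\alpha)/2<\sigma<1$.
\end{theorem}

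See Hashimoto \cite{Hashimoto} for further arithmetic groups.
In these cases the lengths are described explicitly by units of real quadratic fields.
Dependent frequencies also occur for the Hurwitz zeta-function with an algebraic irrational parameter, treated by Cassels \cite{Cassels} and Mine \cite{Mine}, and for joint universality with arbitrary real dilations, treated by Pa\'{n}kowski \cite{Pankowski}.

The lengths of a rational map have no such description, but their counting function is known.
The following is \cite[Theorem 1.1]{OW}.
For $z^2+c$ with $c<-2$, it is due to Naud \cite{Naud}.

\begin{theorem}[Oh--Winter]\label{thm:OW}
Let $f$ be a hyperbolic rational map which is not conjugate to $z^{\pm d}$.
Then there exists $0<\theta<\delta$ such that
\begin{gather}\label{eq:pot}
N(u):=\#\{\gamma \in \mathcal{P} \mid \ell(\gamma) \leq u\}
=\Li(e^{\delta u})+O(e^{\theta u}).
\end{gather}
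\end{theorem}

As for linear relations, Ji, Xie and Zhang \cite{JXZ} proved that the lengths of such a map span an infinite-dimensional vector space over $\mathbb{Q}$.
This is not enough for universality, which requires control of exponentially many of the phases $e^{-i\tau\ell(\gamma)}$ with $\ell(\gamma) \leq u$.

\subsection{Statements of results}\label{sec:1.2}
From now on, $f$ is hyperbolic and not postcritically finite.
Fix $\theta$ as in \eqref{eq:pot}, and put
\begin{gather*}
\sigma_0=\frac{\delta+\theta}{2},
\qquad
D=\{s \in \mathbb{C} \mid \sigma_0<\sigma<\delta\}.
\end{gather*}
This is the exact analogue of the strip in Theorem \ref{thm:DGK}.
Along with $\zeta_f$, we treat the Fredholm determinant of the transfer operator (see \cite{Ruelle, SZ}), which is given for $\sigma>\delta$ by
\begin{gather*}
Z_f(s)=\exp\Bigg(-\sum_{\gamma \in \mathcal{P}} \sum_{n=1}^{\infty}
\frac{e^{-ns\ell(\gamma)}}{n|1-\lambda(\gamma)^{-n}|^2}\Bigg).
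\end{gather*}
We shall refer to the following condition.
\begin{itemize}
\item[(R)] The map $f$ has real coefficients, and exactly one of its critical points, counted without multiplicity, is not periodic.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $K \subset D$ be a compact set with connected complement.
Suppose that $|\IM(s-s')| \leq \delta/(8d)$ for all $s,s' \in K$, or that $f$ satisfies \textup{(R)}.
Let $h$ be continuous and non-vanishing on $K$ and analytic in its interior.
Then \eqref{eq:univ} holds for every $\epsilon>0$.
The same is true with $Z_f$ in place of $\zeta_f$.
\end{theorem}

Theorems \ref{thm:1} and \ref{thm:2} follow with $\eta=\min\{\delta-\sigma_0,\delta/(8d)\}$, because the polynomials of Theorem \ref{thm:2} satisfy (R).
We also obtain two consequences on the distribution of values.
Neither requires (R), and both hold for $Z_f$ as well.

\begin{theorem}\label{thm:jets}
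Let $\sigma_0<\sigma<\delta$ and $n \geq 0$.
Then the points
\begin{gather*}
\left(\zeta_f(\sigma+it),\zeta_f'(\sigma+it),\ldots,\zeta_f^{(n)}(\sigma+it)\right),
\qquad t>0,
\end{gather*}
are dense in $\mathbb{C}^{n+1}$.
\end{theorem}

\begin{theorem}\label{thm:apoints}
Let $a \in \mathbb{C} \setminus\{0\}$ and $\sigma_0<\sigma'<\sigma''<\delta$.
Then the number of solutions of $\zeta_f(s)=a$ with $\sigma'<\sigma<\sigma''$ and $0<t<T$ is $\gg T$ as $T \to\infty$.
\end{theorem}

\subsection{Key ideas for the proof}\label{sec:1.3}
We use Bagchi's method, with a random model defined on the character group of the group generated by the lengths.
As in \cite{Mine}, the random coefficients are not independent, and the support is studied through a mean square taken on an event which fixes the first terms of the series.

Our substitute for independence is arithmetic.
Suppose that $f$ has algebraic coefficients.
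Apart from finitely many primes, a prime divides a multiplier only if the cycle meets a critical point modulo that prime.
This link between multipliers and critical points is also exploited in \cite{JXZ}.
It implies that such a prime divides at most $2d-2$ multipliers.
On the other hand, we show that all but polynomially many of the multipliers of length at most $u$ have such a prime factor.
The use of prime ideals which divide only a few terms of a series goes back to Cassels \cite{Cassels}.

These two facts allow many relations to remain.
However, they let us arrange the cycles in blocks of bounded size which form a reversed martingale.
We prescribe the means of suitably chosen blocks by a Riesz product, and the martingale structure keeps the variance small.
Cycles which no prime can tell apart may still cancel each other.
We rule out this cancellation by examining an entire function of exponential type near its peaks.

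\subsection{Organization of the paper}
The proof of Theorem \ref{thm:main} has three parts.
\begin{itemize}
\item[1.] \textit{Valuations of the multipliers.} (Section \ref{sec:2})
We prove the two arithmetic facts above, and transfer them to maps with complex coefficients by specialization.
\item[2.] \textit{Limit theorem.} (Section \ref{sec:3})
We show that the shifts of $\log\zeta_f$ converge in distribution to a random series.
\item[3.] \textit{Support of the random series.} (Sections \ref{sec:4} and \ref{sec:5})
We construct the blocks, prove a denseness theorem for them, and show that the random series has full support.
\end{itemize}
Theorems \ref{thm:jets} and \ref{thm:apoints} are proved in Section \ref{sec:6}.

\section{Valuations of the multipliers}\label{sec:2}
Let $\Gamma$ be the additive subgroup of $\mathbb{R}$ generated by the lengths, and put
\begin{gather*}
m=4d-4.
\end{gather*}
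By a \emph{valuation} we mean a homomorphism $w:\Gamma \to \mathbb{R}$ such that $w(\ell(\gamma)) \geq 0$ for all $\gamma \in \mathcal{P}$, and such that
\begin{gather*}
\supp w=\{\gamma \in \mathcal{P} \mid w(\ell(\gamma))>0\}
\end{gather*}
has at most $m$ elements.
This section is devoted to the following result.

\begin{theorem}\label{thm:val}
For every $L_0>0$, there exists a family $\mathcal{W}$ of valuations such that the set
$\mathcal{E}=\mathcal{P} \setminus \bigcup_{w \in \mathcal{W}} \supp w$ has the following properties.
\begin{itemize}
\item[(i)] It contains every cycle of length at most $L_0$.
\item[(ii)] For some $A>0$, we have $\#\{\gamma \in \mathcal{E} \mid \ell(\gamma) \leq u\} \ll u^A$ as $u \to\infty$.
\end{itemize}
If $f$ satisfies \textup{(R)}, we may also require that $\ell$ is constant on $\supp w$ for each $w \in \mathcal{W}$.
\end{theorem}

\subsection{Places of good reduction}\label{sec:2.1}
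Let $g$ be a rational map of degree $d$ over a number field $k$.
Suppose that its critical points $c_1,\ldots,c_{2d-2}$, listed with multiplicity, are finite and belong to $k$.
Let $\tilde{g}$ be a homogeneous lift of $g$ over $k$.
Its Jacobian determinant has the form $b\prod_i (X-c_iY)$.
Let $S$ be any finite set of places of $k$, including the archimedean ones, such that the $c_i$ and the coefficients of $\tilde{g}$ are $S$-integers, and $b$, $d$ and $\Res(\tilde{g})$ are $S$-units.

We call an absolute value of $\Qbar$ \emph{good} if it lies above a place outside $S$.
An algebraic number is called an $S$-unit if all of its good absolute values equal $1$.
We write $[x,y] \leq 1$ for the chordal distance on $\mathbb{P}^1$ attached to an absolute value.
Basic facts on good reduction can be found in \cite[Chapter 2]{Silverman}.

\begin{lemma}\label{lem:good}
Let $|\cdot|$ be a good absolute value.
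The multiplier $\lambda$ of any cycle $\gamma$ of $g$ satisfies
\begin{gather}\label{eq:mult}
|\lambda|=\prod_{z \in \gamma} \prod_{i=1}^{2d-2} [z,c_i] \leq 1.
\end{gather}
Moreover, each disc $\{z \mid [z,c_i]<1\}$ contains at most one periodic point.
In particular, $|\lambda|<1$ for at most $2d-2$ cycles.
\end{lemma}

\begin{proof}
Let $Z$ be a lift of $z$, and let $\|\cdot\|$ be the maximum norm.
Since $g$ has good reduction, we have $\|\tilde{g}(Z)\|=\|Z\|^d$.
Hence the derivative of $g$ at $z$ in the chordal metric is
\begin{gather*}
\frac{|\det D\tilde{g}(Z)|}{|d|} \frac{\|Z\|^2}{\|\tilde{g}(Z)\|^2}
=\prod_{i}[z,c_i].
\end{gather*}
The chain rule gives \eqref{eq:mult}.

Good reduction also implies that $g$ does not increase chordal distances.
In isometric coordinates vanishing at $c_i$ and $g(c_i)$, the map is given on the disc by a series $\sum_{n \geq 2} a_nz^n$ with $|a_n| \leq 1$.
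So $g$ strictly decreases the distance between two distinct points of the disc.
They cannot both be fixed by an iterate of $g$.
\end{proof}

\subsection{Cycles whose multipliers are $S$-units}
For each place $v$ of $k$, fix an embedding of $\Qbar$ into $\mathbb{C}_v$ over $k$.
The next lemma is a version of one by Przytycki \cite{Przytycki}; see \cite{Okuyama} for the non-archimedean case.

\begin{lemma}\label{lem:prz}
Let $c$ be a critical point of $g$ which is not periodic, and let $v$ be any place.
Then there exists $C>0$ such that $[z,c]_v \geq e^{-Cn}$ for every $n \geq 1$ and every periodic point $z$ of period $n$.
\end{lemma}

\begin{proof}
The map $g$ is Lipschitz for the chordal distance, and its derivative vanishes at $c$.
Hence there exists $C_0 \geq 1$ such that, for every $r>0$,
\begin{gather*}
[g(x),g(y)]_v \leq C_0r[x,y]_v
\quad\text{if } [x,c]_v \leq r \text{ and } [y,c]_v \leq r.
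\end{gather*}
The case $r=1$ says that $C_0$ is a global Lipschitz constant.
Suppose that $r=[z,c]_v \leq C_0^{-n}/4$.
For $[x,z]_v \leq r$, we then have
$[g^n(x),z]_v \leq 2rC_0^n[x,z]_v \leq [x,z]_v/2$.
Thus the orbit of $c$ converges to the cycle of $z$.
This happens for at most one cycle, and that cycle does not contain $c$.
The lemma follows by taking $C$ large.
\end{proof}

We recall what is needed from potential theory.
Let $\hat{h}$ be the canonical height of $g$, which is non-negative and vanishes exactly at the preperiodic points.
Let $\mu_v$ be the equilibrium measure on the Berkovich projective line over $\mathbb{C}_v$; for archimedean $v$, this line is the Riemann sphere.
Let $\mathcal{G}_v(x,y)$ be the normalized Arakelov--Green function of $g$.
For $c \in k$, it has the following properties \cite[Chapter 10]{BR}.
\begin{itemize}
\item[(G1)] The function $\mathcal{G}_v(x,c)+\log[x,c]_v$ extends continuously to the Berkovich line, and it vanishes if $v \notin S$.
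\item[(G2)] We have $\int \mathcal{G}_v(x,c) \,d\mu_v(x)=0$.
\item[(G3)] Let $\Pi \subset \Qbar \setminus\{c\}$ be a non-empty finite set of preperiodic points, stable under $\mathrm{Gal}(\Qbar/k)$, and let $[\Pi]$ be the uniform probability measure on $\Pi$. Then
\begin{gather*}
\hat{h}(c)=\sum_v \frac{[k_v:\mathbb{Q}_v]}{[k:\mathbb{Q}]} \int \mathcal{G}_v(x,c) \,d[\Pi](x).
\end{gather*}
\end{itemize}

\begin{lemma}[Favre--Rivera-Letelier]\label{lem:FRL}
The measures $\mu_v$ have H\"older continuous potentials with some exponent $0<\kappa \leq 1$.
For sets $\Pi$ as in \textup{(G3)}, the measure $[\Pi]$ converges weakly to $\mu_v$ as $|\Pi| \to\infty$.
Moreover, for every test function $\chi$ of class $C^1$,
\begin{gather*}
\int \chi \,d[\Pi]-\int \chi \,d\mu_v
\ll \frac{\mathrm{Lip}(\chi)}{|\Pi|}
+\left(\frac{\log|\Pi|}{|\Pi|}\right)^{1/2} \langle \chi,\chi \rangle_v^{1/2},
\end{gather*}
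where $\mathrm{Lip}(\chi)$ is the chordal Lipschitz constant and $\langle \chi,\chi \rangle_v$ is the Dirichlet integral.
\end{lemma}

\begin{proof}
See \cite[Th\'eor\`emes 2, 4 and 7, and Proposition 6.5]{FRL}; the inequality is also restated in \cite[Section 2.2]{Yap}.
At a finite place, a function is of class $C^1$ if it is locally constant outside a finite tree without classical points, and of class $C^1$ on the segments of that tree.
\end{proof}

The proof of the next result follows the approach to $S$-integral preperiodic points in \cite{BIR, Petsche}.
Lemma \ref{lem:prz} takes the place of the Diophantine estimate or the Fatou hypothesis used there.

\begin{proposition}\label{prop:units}
Suppose that $g$ has a critical point $c$ with an infinite orbit.
Then the number of periodic points of period at most $n$ whose multiplier is an $S$-unit is $O(n^{3/\kappa})$.
\end{proposition}

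\begin{proof}
Let $\Pi$ be the set of these points, with $\infty$ removed.
It is Galois stable, and we may assume that $|\Pi|$ is large.
By \eqref{eq:mult}, we have $[z,c]_v=1$ for $z \in \Pi$ and $v \notin S$.
So only the places in $S$ contribute to (G3), and their total contribution is $\hat{h}(c)>0$.

Fix $v \in S$.
Let $\chi_0:\mathbb{R} \to [0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.
For small $r>0$, put $\chi(x)=\chi_0(\log(|x-c|_v/r))$.
Then $\mathrm{Lip}(\chi) \ll 1/r$, while the Dirichlet integral of $\chi$ and the total variation of its Laplacian are $O(1)$.
Integrating by parts against a H\"older continuous local potential of $\mu_v$ which vanishes at $c$, we find $\int \chi \,d\mu_v \ll r^\kappa$.
By Lemma \ref{lem:FRL}, the proportion of $z \in \Pi$ with $|z-c|_v \leq r$ is
\begin{gather*}
\ll r^\kappa+(r|\Pi|)^{-1}+|\Pi|^{-1/3}.
\end{gather*}
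This proportion is non-decreasing in $r$, so we may replace $r$ by $\max\{r,|\Pi|^{-1/2}\}$.
It follows that
\begin{gather}\label{eq:near}
[\Pi]\left(\{z \mid [z,c]_v \leq e^{-j}\}\right) \ll e^{-\kappa j}+|\Pi|^{-\kappa/3}
\end{gather}
uniformly for $j \geq 0$.

Let $M$ be large.
By (G1) and Lemma \ref{lem:prz}, for $z \in \Pi$ the quantity $\mathcal{G}_v(z,c)-M$ is at most the number of integers $j$ with $M-O(1) \leq j \leq Cn$ and $[z,c]_v \leq e^{-j}$.
Summing \eqref{eq:near} over this range gives
\begin{gather*}
\int \mathcal{G}_v(x,c) \,d[\Pi]
\leq \int \min\{\mathcal{G}_v(x,c),M\} \,d[\Pi]
+O\left(e^{-\kappa M}+n|\Pi|^{-\kappa/3}\right).
\end{gather*}
The integrand on the right is continuous on the Berkovich line, and its integral against $\mu_v$ is at most $0$ by (G2).
For fixed $M$, its integral against $[\Pi]$ is therefore at most $o(1)$ as $|\Pi| \to\infty$.
Now sum over $v \in S$, and fix $M$ large enough.
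For large $|\Pi|$, we obtain $\hat{h}(c)/2 \ll n|\Pi|^{-\kappa/3}$, which is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:val}}
After a conjugation by a real M\"obius transformation, we may assume that $\infty$ is neither critical nor periodic for $f$.
Put $f^*(z)=\overline{f(\overline{z})}$.
The repelling cycles of $f^*$ are the complex conjugates $\overline{\gamma}$ of the cycles $\gamma \in \mathcal{P}$, with multipliers $\overline{\lambda(\gamma)}$.

Let $\mathcal{R} \subset \mathbb{C}$ be the $\Qbar$-algebra generated by the coefficients, the critical points and the attracting periodic points of $f$ and $f^*$.
The algebraic points of an affine variety over $\Qbar$ are dense in its complex points.
Hence there is a $\Qbar$-algebra homomorphism $\varphi:\mathcal{R} \to \Qbar$ which moves each of these finitely many generators as little as we please.
By Chevalley's extension theorem, $\varphi$ extends to a homomorphism $\mathcal{O} \to \Qbar$ on a valuation ring $\mathcal{O}$ of $\mathbb{C}$, whose kernel is the maximal ideal.
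Let $g_1$ and $g_2$ be the maps obtained by applying $\varphi$ to the coefficients of $f$ and $f^*$.

\begin{lemma}\label{lem:spec}
If $\varphi$ moves the generators sufficiently little, then $g_1$ has degree $d$ and has a critical point with an infinite orbit.
Moreover, $\varphi$ induces a period-preserving bijection from $\mathcal{P}$ onto the set of repelling cycles of $g_1$, and the image of $\gamma$ has multiplier $\varphi(\lambda(\gamma))$.
The same holds for $f^*$ and $g_2$.
\end{lemma}

\begin{proof}
A small perturbation of $f$ has degree $d$, is hyperbolic, and has as many attracting periodic points as $f$; see \cite[Section 19]{Milnor}.
So $f$ has good reduction over $\mathcal{O}$.
Reduction carries the divisor of fixed points of $f^n$ to that of $g_1^n$, and carries multipliers to multipliers.
All these fixed points are simple, since both maps are hyperbolic.
Thus reduction is a bijection between the periodic points of the two maps, and it commutes with the dynamics.
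The attracting cycles of $f$ move only slightly, so their images are attracting.
By counting, they are all the attracting cycles of $g_1$.
Hence repelling cycles correspond to repelling cycles.

Let $c$ be a critical point of $f$ with an infinite orbit.
The orbit accumulates at an attracting periodic point $p$, of period $q$, say.
Write
\begin{gather*}
f^q(z)-p=(z-p)^e A_1(z)/A_2(z),
\qquad A_1,A_2 \in \mathcal{R}[z], \quad A_1(p)A_2(p) \neq 0.
\end{gather*}
Choose $r>0$ so that $A_1A_2 \neq 0$ and $|(z-p)^{e-1}A_1/A_2|<1$ on the disc $|z-p| \leq r$.
Choose $n$ with $0<|f^n(c)-p|<r$.
The displayed identity is preserved by $\varphi$, and the inequalities are stable under small perturbations.
Therefore the distances $|g_1^{n+jq}(\varphi(c))-\varphi(p)|$ are positive and strictly decreasing in $j$.
So the critical point $\varphi(c)$ has an infinite orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
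The critical points of $g_1$ and $g_2$ are the images of those of $f$ and $f^*$, so they are finite.
Choose $k$ and $S$ as in Section \ref{sec:2.1} for both maps.
By Lemma \ref{lem:spec}, the numbers $\varphi(\lambda(\gamma))$ and $\varphi(\overline{\lambda(\gamma)})$ are non-zero.
Enlarge $S$ so that they are $S$-units whenever $\ell(\gamma) \leq L_0$.

Since $e^{2\ell(\gamma)}=\lambda(\gamma)\overline{\lambda(\gamma)}$, the number $e^{2a}$ is a unit of $\mathcal{O}$ for each $a \in \Gamma$.
Let $\mathcal{W}$ consist of the homomorphisms
\begin{gather*}
w(a)=-\log|\varphi(e^{2a})|,
\end{gather*}
where $|\cdot|$ runs through the good absolute values.
By Lemma \ref{lem:good} for $g_1$ and $g_2$, each of them is a valuation.
Property (i) holds by the choice of $S$.
If $\gamma \in \mathcal{E}$, then $\varphi(\lambda(\gamma))$ is an $S$-unit by \eqref{eq:mult}.
The period of $\gamma$ is $O(\ell(\gamma))$, because $f$ is expanding on its Julia set.
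Hence (ii) follows from Proposition \ref{prop:units}.

Finally, suppose (R).
Then $g_1=g_2$.
By Lemma \ref{lem:good}, the disc around a periodic critical point contains no other periodic point.
So there is at most one $\gamma \in \mathcal{P}$ with $|\varphi(\lambda(\gamma))|<1$.
Thus $\supp w$ is empty or of the form $\{\gamma,\overline{\gamma}\}$, and these two cycles have the same length.
\end{proof}

\section{Limit theorem in the space $A^2(U)$}\label{sec:3}
Let $F$ denote either $\log\zeta_f$ or $-\log Z_f$.
For $\sigma>\delta$, we have
$F(s)=\sum_{\gamma}\sum_{n \geq 1} b_n(\gamma)e^{-ns\ell(\gamma)}$,
where the $b_n(\gamma)$ are bounded and $b_1(\gamma)=1+O(e^{-\ell(\gamma)})$.
Put $e_\gamma(s)=e^{-s\ell(\gamma)}$ and
\begin{gather*}
r_\gamma(s,x)=\sum_{n=1}^{\infty} b_n(\gamma)x^ne^{-ns\ell(\gamma)}-xe_\gamma(s)
\qquad (|x|=1).
\end{gather*}
For $\sigma \geq \sigma_0$, we have $r_\gamma(s,x) \ll e^{-(\sigma_0+1)\ell(\gamma)}+e^{-2\sigma_0\ell(\gamma)}$.
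Since $\sigma_0>\delta/2$ and $\delta<2$, this gives
\begin{gather}\label{eq:rsum}
\sum_{\gamma \in \mathcal{P}} \sup_{\sigma \geq \sigma_0,\, |x|=1} |r_\gamma(s,x)|<\infty.
\end{gather}

Fix $\sigma_0<\sigma_1<\sigma_2<\delta$ and $t_0>0$, and let $U$ be the rectangle $\sigma_1<\sigma<\sigma_2$, $|t|<t_0$.
The Bergman space $A^2(U)$ is the Hilbert space of square integrable analytic functions on $U$.
From now on, $\langle \cdot,\cdot \rangle$ and $\|\cdot\|$ denote its inner product and norm.

Give $\Gamma$ the discrete topology.
Let $\Omega$ be its compact character group, with Haar probability measure $\mathbf{P}$ and expectation $\mathbf{E}$.
For $a \in \Gamma$, define the random variable $X(a)$ by $\omega \mapsto \omega(a)$, and write $X_\gamma=X(\ell(\gamma))$.
The variables $X(a)$ are orthonormal.
By \eqref{eq:pot}, there are $O(e^{\theta a})$ cycles of length exactly $a$.
Hence, for any finite set $\mathcal{A} \subset \mathcal{P}$,
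\begin{gather*}
\mathbf{E}\Bigg[\bigg\|\sum_{\gamma \in \mathcal{A}} X_\gamma e_\gamma\bigg\|^2\Bigg]
\ll \sum_{\gamma \in \mathcal{A}} e^{(\theta-2\sigma_1)\ell(\gamma)}.
\end{gather*}
As $2\sigma_1-\theta>\delta$, the series $\sum_\gamma X_\gamma e_\gamma$ converges unconditionally in mean square.
So we can define a random element of $A^2(U)$ by
\begin{gather*}
\mathbb{F}=\sum_{\gamma \in \mathcal{P}} \left(X_\gamma e_\gamma+r_\gamma(\cdot,X_\gamma)\right).
\end{gather*}

\begin{theorem}\label{thm:limit}
The function $F$ continues analytically to the region $\sigma>\sigma_0$, $t>0$.
For every open set $O \subset A^2(U)$, we have
\begin{gather*}
\liminf_{T \to\infty} \frac{1}{T} \meas\{\tau \in [t_0+1,T] \mid F(\cdot+i\tau) \in O\}
\geq \mathbf{P}(\mathbb{F} \in O).
\end{gather*}
\end{theorem}

\subsection{Approximation by partial sums}
Let $F_L$ and $\mathbb{F}_L$ be the parts of $F$ and $\mathbb{F}$ which come from the cycles with $\ell(\gamma) \leq L$.

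\begin{lemma}\label{lem:mean}
The function $F$ continues analytically to $\sigma>\sigma_0$, $t>0$, and
\begin{gather*}
\lim_{L \to\infty} \limsup_{T \to\infty} \frac{1}{T}
\int_{t_0+1}^{T} \|F(\cdot+i\tau)-F_L(\cdot+i\tau)\|^2 \,d\tau=0.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:rsum}, it suffices to treat $\sum_{\ell(\gamma)>L} e_\gamma(s)$.
For $u \geq 1$, write $N(u)=\int_1^u e^{\delta y}y^{-1} \,dy+E(u)$, so that $E(u) \ll e^{\theta u}$.
For $L \geq 2$ and $\sigma>\delta$, our sum equals $I_L(s)+J_L(s)$, where
\begin{gather*}
I_L(s)=\int_L^\infty e^{(\delta-s)u} \frac{du}{u}
=e^{(\delta-s)L}\int_0^\infty \frac{e^{-Ly}\,dy}{y+s-\delta},
\qquad
J_L(s)=\int_{(L,\infty)} e^{-su} \,dE(u).
\end{gather*}
The second formula for $I_L$ is analytic for $t>0$, and it is $O_L(1/t)$ for $\sigma \geq \sigma_0$.
So $I_L$ does not contribute to the limit in $T$.
Integration by parts shows that $J_L$ converges and is analytic for $\sigma>\theta$.

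We estimate $J_L$ by Gallagher's method \cite{Gallagher}.
Let $\sigma_1 \leq \sigma \leq \sigma_2$ and $T \geq 1$.
Let $\nu$ be the signed measure $e^{-\sigma u}dE(u)$ on $(L,\infty)$, and put $A_T(u)=\nu((u,u+1/T])$.
Then $A_T(u)=0$ for $u \leq L-1/T$, and $A_T(u) \ll e^{(\theta-\sigma)u}$ by integration by parts.
The same bound holds if $\nu$ is cut off at a finite point.
Hence Fubini's theorem and dominated convergence give
\begin{gather*}
\int_{\mathbb{R}} A_T(u)e^{-itu} \,du=\frac{e^{it/T}-1}{it} J_L(\sigma+it).
\end{gather*}
The first factor on the right is $\gg 1/T$ in modulus for $|t| \leq 2T$.
By Plancherel's theorem,
\begin{align*}
\frac{1}{T}\int_{-2T}^{2T} |J_L(\sigma+it)|^2 \,dt
&\ll T\int_{\mathbb{R}} e^{(\theta-\sigma)u}\,|\nu|((u,u+1/T]) \,du \\
&\ll \int_{(L,\infty)} e^{(\theta-2\sigma)u} \,|dE(u)|
\ll e^{-2(\sigma_1-\sigma_0)L}.
\end{align*}
Here we used that the total variation of $E$ on $[1,u]$ is $O(e^{\delta u})$.
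Integrating over $U$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
Define $\omega_\tau \in \Omega$ by $\omega_\tau(a)=e^{-i\tau a}$.
For $a \neq 0$, the mean of $\omega_\tau(a)$ over $\tau \in [t_0+1,T]$ tends to $0$.
By Weyl's criterion, $\omega_\tau$ is equidistributed in $\Omega$.
The map $\mathbb{F}_L:\Omega \to A^2(U)$ is continuous, and $F_L(\cdot+i\tau)=\mathbb{F}_L(\omega_\tau)$.
So, for every bounded Lipschitz function $\Psi$ on $A^2(U)$,
\begin{gather*}
\lim_{T \to\infty} \frac{1}{T}\int_{t_0+1}^T \Psi(F_L(\cdot+i\tau)) \,d\tau
=\mathbf{E}[\Psi(\mathbb{F}_L)].
\end{gather*}
Let $L \to\infty$.
By Lemma \ref{lem:mean} and the convergence $\mathbb{F}_L \to \mathbb{F}$ in mean square, the same identity holds for $F$ and $\mathbb{F}$.
The portmanteau theorem now gives the result. \qed

\section{Denseness theorem for blocks of cycles}\label{sec:4}
Let $\mathcal{W}$ and $\mathcal{E}$ be as in Theorem \ref{thm:val}.
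List the cycles of $\mathcal{P} \setminus \mathcal{E}$ in order of non-decreasing length.
For $j=1,2,\ldots$, let $\beta_j$ be the first cycle in the list which is not in $\supp w_1 \cup\cdots\cup \supp w_{j-1}$, and choose $w_j \in \mathcal{W}$ with $\beta_j \in \supp w_j$.
Put $l_j=\ell(\beta_j)$.
For $a \in \Gamma$, define
\begin{gather*}
\iota(a)=\min\{j \mid w_j(a) \neq 0\},
\end{gather*}
with $\iota(a)=\infty$ if there is no such $j$.
The \emph{blocks} are the sets
\begin{gather*}
B_j=\{\gamma \in \mathcal{P} \mid \iota(\ell(\gamma))=j\} \qquad (1 \leq j<\infty).
\end{gather*}
They partition $\mathcal{P} \setminus \mathcal{E}$, and each has at most $m$ elements.
The sequence $\{l_j\}$ is non-decreasing, and $\beta_j$ is a shortest cycle of $B_j$.
For $\gamma \in B_j$, put $u_\gamma=\ell(\gamma)-l_j$.
Then $u_\gamma \geq 0$ and $\iota(u_\gamma) \geq j$.

We define a set $\mathcal{J}$ of positive integers recursively by the rule
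\begin{gather}\label{eq:rule}
i \notin \mathcal{J}
\iff
\text{$i=\iota(u_\gamma)$ for some $\gamma \in B_j$ with $j \in \mathcal{J}$ and $j<i$}.
\end{gather}
For $j \in \mathcal{J}$, consider the Dirichlet polynomial
\begin{gather*}
p_j=\sum_{\gamma \in B_j^*} e_\gamma,
\qquad
B_j^*=\{\gamma \in B_j \mid \iota(u_\gamma)=\infty\}.
\end{gather*}
Note that $\beta_j \in B_j^*$.

\begin{theorem}\label{thm:dense}
Suppose that $t_0 \leq \delta/(4m)$, or that $f$ satisfies \textup{(R)}.
Then the finite sums $\sum_{j \in \mathcal{J}} c_jp_j$ with $|c_j| \leq 1/2$ are dense in $A^2(U)$.
\end{theorem}

\subsection{Preliminary lemmas}
Put $a_0=\delta^{-1}\log(2m^2)$.

\begin{lemma}\label{lem:count}
For large $L$, there are at least $N(L)/(3m^2)$ indices $j \in \mathcal{J}$ with $L-a_0<l_j \leq L$.
\end{lemma}

\begin{proof}
Every $\gamma \notin \mathcal{E}$ of length at most $L$ lies in a block with $l_j \leq L$.
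By Theorem \ref{thm:val} (ii), there are at least $(1/m+o(1))N(L)$ such blocks.
Each $j \in \mathcal{J}$ excludes at most $m-1$ indices in \eqref{eq:rule}, all of them larger than $j$.
So at least $(1/m^2+o(1))N(L)$ indices $j \in \mathcal{J}$ satisfy $l_j \leq L$.
At most $N(L-a_0)$ of them satisfy $l_j \leq L-a_0$, and $N(L-a_0) \sim N(L)/(2m^2)$ by \eqref{eq:pot}.
\end{proof}

The second lemma is a variant of the method of P\'olya peaks.

\begin{lemma}\label{lem:peak}
Let $q \in A^2(U)$ be non-zero, and put $\Delta(z)=\iint_U e^{-zs}\overline{q(s)} \,d\sigma dt$.
Then there exist $\sigma_* \in [\sigma_1,\sigma_2]$, a real sequence $L_n \to\infty$, and an entire function $\psi$ with $\psi(0)=1$ and $|\psi(z)| \leq e^{t_0|\IM z|}$, such that
\begin{gather*}
|\Delta(L_n)| \geq e^{-(\sigma_*+o(1))L_n}
\quad\text{and}\quad
\frac{\Delta(L_n+x)}{\Delta(L_n)} \to e^{-\sigma_*x}\psi(x)
\end{gather*}
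uniformly for real $x \geq -a_0$.
\end{lemma}

\begin{proof}
Put $\sigma_*=-\limsup_{x \to\infty} x^{-1}\log|\Delta(x)|$.
Clearly $\sigma_* \geq \sigma_1$.
For $\RE z<\sigma_1$, we have
\begin{gather*}
\int_0^\infty \Delta(x)e^{zx} \,dx=\iint_U \frac{\overline{q(s)}}{s-z} \,d\sigma dt.
\end{gather*}
The left side is analytic for $\RE z<\sigma_*$, and the right side is analytic outside $\overline{U}$.
If $\sigma_*>\sigma_2$, they define an entire function which tends to $0$ at infinity, and hence vanishes.
Expanding at infinity, we find that $q$ is orthogonal to all polynomials.
This is impossible, since the polynomials are dense in $A^2(U)$.
Thus $\sigma_* \leq \sigma_2$.

Let $0<\epsilon<\sigma_1/8$ and $R \geq 1$.
On the half-plane $\RE z \geq 0$, define
\begin{gather*}
\Lambda(z)=(\sigma_*+\epsilon)z-\frac{2\epsilon z^2}{z+R},
\qquad
\Phi(z)=\Delta(z)e^{\Lambda(z)}.
\end{gather*}
Direct calculation gives $|\Lambda'(z)-\sigma_*| \leq 3\epsilon$ there, and $\RE\Lambda(iy) \leq \epsilon|y|$ for real $y$.
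Since $\Lambda(x)=(\sigma_*-\epsilon)x+O(R)$, we have $\Phi(x) \to 0$ as $x \to\infty$.
So $|\Phi|$ attains its maximum $M$ on $[0,\infty)$ at some point $L$.
As $R \to\infty$, the function $|\Phi(x)|$ increases to $|\Delta(x)|e^{(\sigma_*+\epsilon)x}$, which is continuous and unbounded.
Hence $M \to\infty$ and $L \to\infty$.
Fix $R$ so large that $L \geq 1/\epsilon$ and $M \geq 1+\iint_U |q| \,d\sigma dt$.
Then
\begin{gather*}
|\Delta(L)|=Me^{-\Lambda(L)} \geq e^{-(\sigma_*+\epsilon)L}.
\end{gather*}

The function $\Phi$ is of exponential type in the half-plane.
It is bounded by $M$ on the positive axis, and by $Me^{(t_0+\epsilon)|y|}$ at $iy$.
We apply the Phragm\'en--Lindel\"of principle to $\Phi(z)e^{\pm i(t_0+\epsilon)z}$ in the two quadrants.
This gives $|\Phi(z)| \leq Me^{(t_0+\epsilon)|\IM z|}$ for $\RE z \geq 0$.
By the bound for $\Lambda'$, we obtain
\begin{gather}\label{eq:peak}
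\left|\frac{\Delta(L+z)}{\Delta(L)}e^{\sigma_*z}\right|
\leq e^{t_0|\IM z|+4\epsilon|z|}
\qquad (\RE z \geq -L).
\end{gather}
Let $\epsilon \to 0$.
By Montel's theorem, the functions on the left of \eqref{eq:peak} converge locally uniformly, along a sequence, to an entire function $\psi$ with the stated properties.
Finally, \eqref{eq:peak} gives $|\Delta(L+x)/\Delta(L)| \leq e^{-\sigma_1x/2}$ for $x \geq 0$.
So the convergence in the lemma is uniform on $[-a_0,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}
The sums in question form a convex set.
If it is not dense, the Hahn--Banach theorem provides a non-zero $q \in A^2(U)$ such that $\RE\langle \cdot,q \rangle$ is bounded above on it.
Choosing the arguments of the $c_j$ suitably, we get
\begin{gather}\label{eq:summable}
\sum_{j \in \mathcal{J}} |\langle p_j,q \rangle|<\infty.
\end{gather}
Apply Lemma \ref{lem:peak} to $q$.
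Let $\mathcal{J}_n$ be the set of $j \in \mathcal{J}$ for which $x_j=l_j-L_n$ lies in $(-a_0,0]$.
Uniformly for $j \in \mathcal{J}_n$, we have
\begin{gather*}
\frac{\langle p_j,q \rangle}{\Delta(L_n)}=e^{-\sigma_*x_j}\Sigma_j+o(1),
\qquad
\Sigma_j=\sum_{\gamma \in B_j^*} e^{-\sigma_*u_\gamma}\psi(x_j+u_\gamma).
\end{gather*}

Suppose first that $t_0 \leq \delta/(4m)$.
Bernstein's inequality \cite[Chapter 11]{Boas} gives $|\psi'| \leq t_0$ on the real line.
Hence $\RE\psi(x_j+u) \geq 1-t_0a_0-t_0u$ for $u \geq 0$.
We have $t_0a_0 \leq \log(2m^2)/(4m) \leq 1/4$, because $m \geq 4$.
Also, one of the $u_\gamma$ is $0$, and $ue^{-\sigma_*u} \leq 1/(e\sigma_*)<1/\delta$, because $\sigma_*>\delta/2$.
Therefore
\begin{gather*}
\RE\Sigma_j \geq 1-t_0a_0-\frac{t_0m}{\delta} \geq \frac{1}{2}
\qquad (j \in \mathcal{J}_n).
\end{gather*}

Suppose next that (R) holds.
Then every $u_\gamma$ is $0$, so $|\Sigma_j| \geq |\psi(x_j)|$.
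The function $\psi$ has finitely many zeros in $[-a_0,0]$.
For fixed $0<r<1$ and large $n$, \eqref{eq:pot} shows that only $O(rN(L_n))$ of the points $x_j$ lie within distance $r$ of these zeros.
We fix $r$ small and use Lemma \ref{lem:count}.
It follows that $|\Sigma_j| \gg 1$ for at least half of the $j \in \mathcal{J}_n$.

In both cases, Lemma \ref{lem:count} yields
\begin{gather*}
\sum_{j \in \mathcal{J}_n} |\langle p_j,q \rangle|
\gg N(L_n)|\Delta(L_n)|
\geq e^{(\delta-\sigma_*+o(1))L_n}.
\end{gather*}
Since $\sigma_*<\delta$, this contradicts \eqref{eq:summable}. \qed

\begin{remark}
This is the only place where the restriction on the height of $K$ enters.
Theorem \ref{thm:val} alone does not exclude, for example, that every $B_j^*$ consists of three cycles of lengths $l_j$, $l_j+u$, $l_j+u$ with a fixed $u>0$.
Every $p_j$ would then vanish at the zeros of $1+2e^{-us}$.
We do not know how to remove the restriction for general $f$.
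\end{remark}

\section{Proof of the main result}\label{sec:5}
We keep the notation of Section \ref{sec:4}.
For $1 \leq j \leq \infty$, the set $\{a \in \Gamma \mid \iota(a) \geq j\}$ is a subgroup of $\Gamma$.
Let $\mathcal{F}_j$ be the $\sigma$-algebra generated by the variables $X(a)$ with $a$ in this subgroup.
These $\sigma$-algebras decrease as $j$ increases.
For finite $j$, the orthogonality of characters gives
\begin{gather}\label{eq:cond}
\mathbf{E}[X(a) \mid \mathcal{F}_{j+1}]=
\begin{cases}
X(a) & \text{if $\iota(a)>j$}, \\
0 & \text{otherwise}.
\end{cases}
\end{gather}

\subsection{A mean square estimate under a Riesz product}
Let $c_j$ be complex numbers with $|c_j| \leq 1/2$, which vanish outside a finite subset of $\mathcal{J}$.
Let $\Omega_0 \in \mathcal{F}_\infty$ satisfy $\mathbf{P}(\Omega_0)>0$.
Define
\begin{gather*}
\rho_j=1+\overline{c_j}X(l_j)+c_jX(-l_j) \geq 0,
\qquad
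d\mathbf{Q}=\frac{\mathbf{1}_{\Omega_0}}{\mathbf{P}(\Omega_0)} \prod_{j} \rho_j \,d\mathbf{P}.
\end{gather*}
The function $\rho_j$ is $\mathcal{F}_j$-measurable, and $\mathbf{E}[\rho_j \mid \mathcal{F}_{j+1}]=1$ by \eqref{eq:cond}.
We can therefore integrate out $\rho_1,\rho_2,\ldots$ in turn.
This shows that $\mathbf{Q}$ is a probability measure, and that
\begin{gather}\label{eq:condQ}
\mathbf{E}_{\mathbf{Q}}[Y \mid \mathcal{F}_{j+1}]=\mathbf{E}[Y\rho_j \mid \mathcal{F}_{j+1}]
\end{gather}
for every bounded $\mathcal{F}_j$-measurable $Y$.
Put
\begin{gather*}
W=\sum_{\gamma \notin \mathcal{E}} X_\gamma e_\gamma,
\qquad
V=\sum_{j \in \mathcal{J}} c_j \sum_{\gamma \in B_j^*} X(u_\gamma)e_\gamma.
\end{gather*}
Note that $V$ is $\mathcal{F}_\infty$-measurable and does not depend on $\Omega_0$.

\begin{proposition}\label{prop:var}
We have
\begin{gather*}
\mathbf{E}_{\mathbf{Q}}\left[\|W-V\|^2\right] \leq 4m^2\sum_{\ell(\gamma)>L_0} \|e_\gamma\|^2.
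\end{gather*}
\end{proposition}

\begin{proof}
Write $\Theta=\sum_{\gamma \notin \mathcal{E}} \|e_\gamma\|^2$ and $S_j=\sum_{\gamma \in B_j} X_\gamma e_\gamma$.
The series $\sum_j S_j$ converges to $W$ in mean square under $\mathbf{P}$.
The same is true under $\mathbf{Q}$, which has a bounded density.

For $\gamma \in B_j$, both $w_j(\ell(\gamma))$ and $w_j(\ell(\gamma)+l_j)$ are positive.
Hence \eqref{eq:cond} and \eqref{eq:condQ} give
\begin{gather*}
M_j:=\mathbf{E}_{\mathbf{Q}}[S_j \mid \mathcal{F}_{j+1}]
=c_j\sum_{\substack{\gamma \in B_j \\ \iota(u_\gamma)>j}} X(u_\gamma)e_\gamma.
\end{gather*}
The difference $S_j-M_j$ is $\mathcal{F}_j$-measurable and has conditional mean $0$ given $\mathcal{F}_{j+1}$.
So these differences are pairwise orthogonal under $\mathbf{Q}$, and
\begin{gather}\label{eq:var1}
\mathbf{E}_{\mathbf{Q}}\Bigg[\bigg\|W-\sum_j M_j\bigg\|^2\Bigg]
\leq \sum_j \mathbf{E}_{\mathbf{Q}}\left[\|S_j\|^2\right]
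\leq m\Theta.
\end{gather}

Next we group the terms of the finite sum $\sum_j M_j$ by the value of $\iota(u_\gamma)$:
\begin{gather*}
\sum_j M_j=V+\sum_{i<\infty} T_i,
\qquad
T_i=\sum_{\substack{j \in \mathcal{J} \\ j<i}} c_j
\sum_{\substack{\gamma \in B_j \\ \iota(u_\gamma)=i}} X(u_\gamma)e_\gamma.
\end{gather*}
Each $T_i$ is $\mathcal{F}_i$-measurable.
If the sum defining it is not empty, then $i \notin \mathcal{J}$ by \eqref{eq:rule}, and so $\rho_i=1$.
Thus $\mathbf{E}_{\mathbf{Q}}[T_i \mid \mathcal{F}_{i+1}]=0$, and the $T_i$ are also pairwise orthogonal.

If $\gamma \in B_j$ occurs in $T_i$, then $w_i(u_\gamma) \neq 0$.
Hence $\gamma$ or $\beta_j$ belongs to $\supp w_i$.
It follows that $T_i$ has at most $m+m^2$ terms.
Each cycle occurs in at most one $T_i$, so the Cauchy--Schwarz inequality gives
\begin{gather}\label{eq:var2}
\mathbf{E}_{\mathbf{Q}}\Bigg[\bigg\|\sum_i T_i\bigg\|^2\Bigg]
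\leq \frac{m+m^2}{4}\Theta.
\end{gather}
Both \eqref{eq:var1} and \eqref{eq:var2} are at most $m^2\Theta$.
The proposition follows from the triangle inequality and Theorem \ref{thm:val} (i).
\end{proof}

\subsection{Support of the random series}

\begin{proposition}\label{prop:support}
Suppose that $t_0 \leq \delta/(4m)$, or that $f$ satisfies \textup{(R)}.
Then $\mathbf{P}(\|\mathbb{F}-P\|<3\epsilon)>0$ for every $P \in A^2(U)$ and every $\epsilon>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:rsum} and $2\sigma_1>\delta$, we can choose $L_0$ so that
\begin{gather*}
4m^2\sum_{\ell(\gamma)>L_0} \|e_\gamma\|^2<\epsilon^2
\quad\text{and}\quad
\sum_{\ell(\gamma)>L_0} \sup_{|x|=1}\|r_\gamma(\cdot,x)\|<\epsilon.
\end{gather*}
Apply Theorem \ref{thm:val} with this $L_0$, and construct the blocks.
Put
\begin{gather*}
G=\sum_{\gamma \in \mathcal{E}} \left(X_\gamma e_\gamma+r_\gamma(\cdot,X_\gamma)\right).
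\end{gather*}
By Theorem \ref{thm:val} (ii), this series converges uniformly on $\Omega$, so $G$ is continuous.
It is $\mathcal{F}_\infty$-measurable, since $\iota(\ell(\gamma))=\infty$ for $\gamma \in \mathcal{E}$.
By Theorem \ref{thm:val} (i), we have $\|\mathbb{F}-G-W\|<\epsilon$ almost surely.

Let $\omega_0$ be the trivial character.
By Theorem \ref{thm:dense}, we can choose the $c_j$ so that
\begin{gather*}
\bigg\|G(\omega_0)+\sum_{j \in \mathcal{J}} c_jp_j-P\bigg\|<\epsilon.
\end{gather*}
The sum over $j$ is $V(\omega_0)$.
Therefore the event
\begin{gather*}
\Omega_0=\{\omega \in \Omega \mid \|G(\omega)+V(\omega)-P\|<\epsilon\}
\end{gather*}
is open and non-empty.
It has positive Haar measure and belongs to $\mathcal{F}_\infty$.

Form the measure $\mathbf{Q}$ with these $c_j$ and this $\Omega_0$.
By Proposition \ref{prop:var}, the event $\Omega_0 \cap \{\|W-V\|<\epsilon\}$ has positive $\mathbf{Q}$-measure.
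It then has positive $\mathbf{P}$-measure, since $\mathbf{Q}$ is absolutely continuous with respect to $\mathbf{P}$.
Almost everywhere on this event, we have $\|\mathbb{F}-P\|<3\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
A vertical translation of $K$ and $h$ does not change the lower density in \eqref{eq:univ}.
If the imaginary parts of the points of $K$ differ by at most $\delta/(8d)$, we may thus assume that $K \subset U$ with $t_0=\delta/(4m)$, because $\delta/(8d)<\delta/(2m)$.
If (R) holds, we take any rectangle $U$ as in Section \ref{sec:3} which contains $K$.

Since the complement of $K$ is connected, $h$ has a continuous logarithm on $K$, which is analytic in the interior.
By Mergelyan's theorem, there is a polynomial $P$ with $|h-e^P|<\epsilon/2$ on $K$.
Convergence in $A^2(U)$ implies uniform convergence on $K$.
Hence
\begin{gather*}
O=\left\{q \in A^2(U) ~\middle|~ \sup_{s \in K} |e^{q(s)}-h(s)|<\epsilon\right\}
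\end{gather*}
is an open set containing $P$.
Take $F=\log\zeta_f$.
Proposition \ref{prop:support} gives $\mathbf{P}(\mathbb{F} \in O)>0$, and \eqref{eq:univ} follows from Theorem \ref{thm:limit}.
For $Z_f$, we take $F=-\log Z_f$ and replace $O$ by $-O$. \qed

\section{Consequences of the main result}\label{sec:6}
Both proofs use Theorem \ref{thm:main} only for small discs, and they apply equally to $Z_f$.

\begin{proof}[Proof of Theorem \ref{thm:jets}]
It suffices to approximate a point $(z_0,\ldots,z_n)$ with $z_0 \neq 0$.
Put $h(s)=\sum_{j=0}^n z_j(s-\sigma)^j/j!$, where $\sigma$ is the given real number.
Let $K \subset D$ be a closed disc with centre $\sigma$ and radius $r \leq \delta/(16d)$ on which $h$ has no zeros.
For every $\epsilon>0$, Theorem \ref{thm:main} gives arbitrarily large $\tau$ with $|\zeta_f(s+i\tau)-h(s)|<\epsilon$ on $K$.
By Cauchy's estimates,
\begin{gather*}
|\zeta_f^{(j)}(\sigma+i\tau)-z_j| \leq j!\,r^{-j}\epsilon
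\qquad (0 \leq j \leq n).
\end{gather*}
Letting $\epsilon \to 0$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apoints}]
Put $s_0=(\sigma'+\sigma'')/2$, and choose
\begin{gather*}
0<r<\min\left\{|a|,\ \frac{\sigma''-\sigma'}{2},\ \frac{\delta}{16d}\right\}.
\end{gather*}
Apply Theorem \ref{thm:main} to the disc $|s-s_0| \leq r$, the function $h(s)=a+s-s_0$, and $\epsilon=r$.
We obtain a set of $\tau \in (r,T-r)$ of measure $\gg T$ for which
\begin{gather*}
|(\zeta_f(s+i\tau)-a)-(s-s_0)|<|s-s_0|
\qquad\text{on } |s-s_0|=r.
\end{gather*}
For each such $\tau$, Rouch\'e's theorem gives a solution of $\zeta_f(s)=a$ within distance $r$ of $s_0+i\tau$.
A single solution accounts for a set of $\tau$ of measure at most $2r$.
So there are $\gg T$ solutions in the rectangle.
\end{proof}

\end{document}
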